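# A short proof of the hidden pointer chasing lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Chen and Khanna proved that $k$-phase protocols for $k$-step hidden pointer chasing need $\Omega(n^2/k^2+n)$ bits, and deduced polynomial pass lower bounds for graph streams. We give a self-contained proof consisting of two short lemmas and a union bound. It assumes no communication lower bound, not even the one for set disjointness. The same argument gives the later improvements to $\Omega(n^2/k)$, for $k$ up to a constant times $\sqrt n$, and to $\Omega(n^2)$ for the layered problem.

## 1. Introduction

### The problem

Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ be disjoint sets, whose elements we call *rows*. Four players form two teams. Team $AB$ owns the rows in $X$, and team $CD$ owns the rows in $Y$.

A row $v$ has $n$ *cells* $(v,y)$, one for each $y$ on the opposite side. A cell $e$ holds two bits $W_e\in\{0,1\}^2$. The first is given to the first member of the owning team, and the second to the second member. It is promised that each row $v$ has exactly one cell $(v,T_v)$ equal to $11$. Thus each row is a set intersection instance, whose answer $T_v$ is the *pointer* of $v$.

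Put $z_0=x_1$ and $z_j=T_{z_{j-1}}$. The problem $\mathrm{HPC}_k$ is to find $z_k$.

A *$k$-phase protocol* runs in phases $1,\dots,k$. Only $C$ and $D$ speak in odd phases, and only $A$ and $B$ speak in even phases. Interaction within a phase is unlimited. We let everyone see every message, which only helps the players. As in [ACK], the output is a function of the transcript, and the *cost* is the maximum number of bits sent.

### Previous work

The main theorem of Assadi, Chen and Khanna is the following.

> **Theorem [ACK].** For every $k\ge1$, a $k$-phase protocol that solves $\mathrm{HPC}_k$ with constant probability has cost $\Omega(n^2/k^2+n)$.

Their proof first bounds the internal information cost of "almost solving" set intersection. This takes a reduction from a two-coordinate problem, a rearrangement inequality, a direct-sum argument with mixed public and private sampling, and a Hellinger distance calculation. A second direct-sum argument embeds set intersection in $\mathrm{HPC}_k$. Finally, an induction tracks the distance of $z_j$ from uniform.

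Assadi and Raz [AR] showed that almost solving set intersection can be boosted to solving it. The first part can therefore be replaced by their reduction together with an information lower bound of Jayram, Kumar and Sivakumar [JKS].

Assadi, Ghosh, Loff, Mittal and Mukhopadhyay [AGLMM] combined these ideas with Yehudayoff's analysis of pointer chasing by triangular discrimination [Y]. They obtained the best bounds I know of: $\Omega(n^2/k)$ for $k=O(\sqrt n)$, and $\Omega(n^2)$ for a layered variant. (Their introduction states these up to logarithmic factors.)

### This paper

**Theorem 1.** *Let $K=1536$. Suppose a randomized $k$-phase protocol of cost $c$ solves $\mathrm{HPC}_k$ with probability at least $\varepsilon$ on every input satisfying the promise. Then*

$$
\text{(i)}\quad \varepsilon\le\frac{k^2+4}{n}+\frac{4Kkc}{n^2},
\qquad\qquad
\text{(ii)}\quad \varepsilon\le\frac{4+Kc}{n}.
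$$

This implies the theorem of [ACK] for every $k$ and every constant $\varepsilon>0$. Indeed, let $n\ge16/\varepsilon$. Part (ii) gives $c=\Omega(n)$. If $k^2\le\varepsilon n/4$, part (i) gives $c\ge\varepsilon n^2/(8Kk)$. Otherwise $n^2/k^2=O(n)$, and (ii) suffices.

The contribution is the proof, which rests on two changes.

1. **We condition on all the pointers when measuring information.** Given also the usual auxiliary switches, the cells are then independent. One application of subadditivity of entropy replaces both direct-sum arguments, and no auxiliary protocol is constructed.
2. **We track an event instead of a distance.** Call a row *exposed* if its true pointer has posterior probability above $4/n$. On average only $O(c/n)$ rows are exposed. A successful protocol essentially needs the path to step from an unexposed row to an exposed one, and each step does so with probability $O(c/n^2)$. A union bound replaces the induction.

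Several ingredients are borrowed. The switches and Lemma 2 are the cut-and-paste argument of Bar-Yossef, Jayram, Kumar and Sivakumar [BJKS]. Comparing two legal inputs through an illegal one with two intersections is from [ACK]; see also [JKS]. Exposed rows are analogous to the fixed pointers that Mao, Yang and Zhang [MYZ] and Viola [V] use for ordinary pointer chasing, and [MYZ] also takes a union bound over the steps of the path.

## 2. Setup

By averaging over the coins, it suffices to consider a deterministic protocol on a random input. Let $\Pi$ be its transcript and $\Pi_j$ the transcript of its first $j$ phases.

We also run the protocol on inputs that violate the promise. To do so, extend the players' message functions arbitrarily, and stop if the cost or phase limit would be exceeded.

For a possible value $\tau$ of $\Pi_j$, the event $\Pi_j=\tau$ is the intersection of four events, one per player. Each says that the player's own input is consistent with the bits that player sends in $\tau$. This is the *rectangle property*.

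**Hellinger distance.** Logarithms are natural. For distributions $P,Q$, let $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$, which is a metric. Applying $-\ln x\ge1-x$ to $x=\sqrt{Q(\omega)/P(\omega)}$ gives

$$
\mathrm{KL}(P\|Q)\ \ge\ 2-2\sum_\omega\sqrt{P(\omega)Q(\omega)}\ =\ h(P,Q)^2. \tag{1}
$$

**Random inputs.** For any set $S$ of cells, define a distribution $\mu_S$ by treating the cells independently as follows. Cell $e$ gets a uniform *switch* $R_e\in\{1,2\}$.

- If $e\in S$, then $W_e=11$.
- If $e\notin S$, then bit number $R_e$ of $W_e$ is $1$ with probability $2/3$, and the other bit is $0$. So $W_e$ is uniform on $\{00,01,10\}$.

The switches $R=(R_e)$ are used only in the analysis.

We identify a pointer table $T$ with its set of cells $(v,T_v)$. We draw a random table $T$, and then draw $(R,W)$ from $\mu_T$. For uniform $T$, the input $W$ has exactly the hard distribution of [ACK].

For each row $v$, define

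$$
I_v=\sum_{e\text{ in row }v} I(W_e;\Pi\mid T,R).
$$

The cells are independent given $(T,R)$, so subadditivity of entropy gives

$$
\sum_v I_v\ \le\ I(W;\Pi\mid T,R)\ \le\ H(\Pi)\ \le\ c. \tag{2}
$$

## 3. The proof

In the two lemmas, fix $j$, and let $P_S$ be the law of $(R,\Pi_j)$ under $\mu_S$.

### An extra intersection is hard to notice

**Lemma 2.** *For every set $S$ of cells and every cell $e$,*

$$
h(P_S,P_{S\cup\{e\}})^2\le 96\,I_{\mu_S}(W_e;\Pi_j\mid R).
$$

*Proof.* We may assume $e\notin S$. Both sides are averages over the switches other than $R_e$, so fix those switches.

Let $Q_{ab}$ be the law of $\Pi_j$ when $W_e$ is set to $ab$. All other input bits are now independent. By the rectangle property, $Q_{ab}(\tau)$ therefore has the form $\alpha_a(\tau)\beta_b(\tau)$. Hence $Q_{00}Q_{11}=Q_{10}Q_{01}$ pointwise, and the equality in (1) gives

$$
h(Q_{00},Q_{11})=h(Q_{10},Q_{01}).
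$$

Under $\mu_S$, the laws of $\Pi_j$ given $R_e=1$ and given $R_e=2$ are $M_1=\frac13Q_{00}+\frac23Q_{10}$ and $M_2=\frac13Q_{00}+\frac23Q_{01}$. The mutual information in the statement equals

$$
J=\tfrac13\mathrm{KL}(Q_{10}\|M_1)+\tfrac16\mathrm{KL}(Q_{00}\|M_1)+\tfrac16\mathrm{KL}(Q_{00}\|M_2)+\tfrac13\mathrm{KL}(Q_{01}\|M_2).
$$

Consider the four-step path $Q_{10},M_1,Q_{00},M_2,Q_{01}$. By (1), the squares of its step lengths sum to at most $6J$. By Cauchy–Schwarz, its total length is at most $\sqrt{24J}$. So for $i=1,2$,

$$
h(M_i,Q_{11})\le h(M_i,Q_{00})+h(Q_{00},Q_{11})=h(M_i,Q_{00})+h(Q_{10},Q_{01})\le2\sqrt{24J}.
$$

The left side of the lemma is the average of $h(M_i,Q_{11})^2$ over $i=1,2$. ∎

### Few rows are exposed

Write $T_{-v}$ for all pointers other than $T_v$. Say that row $v$ is **exposed after phase $j$** if the actual value of $T_v$ has conditional probability greater than $4/n$ given $(T_{-v},R,\Pi_j)$. Let $L_j$ be the random set of these rows.

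**Lemma 3.** *If $T_v$ is uniform and independent of $T_{-v}$, then $\Pr[v\in L_j]\le KI_v/n$.*

*Proof.* Both sides are averages over $T_{-v}$, so fix it. Write $P_y$ for $P_S$ with $S=T_{-v}\cup\{(v,y)\}$, and $P_{yy'}$ for $P_S$ with $S=T_{-v}\cup\{(v,y),(v,y')\}$. Expectations below are over independent uniform $y,y'$.

Suppose $T_v=y$ and $(R,\Pi_j)=\omega$. By Bayes' rule, $v$ is exposed exactly when $\mathbb E_{y'}P_{y'}(\omega)<P_y(\omega)/4$. In that case, Jensen's inequality gives first $\mathbb E_{y'}\sqrt{P_{y'}(\omega)}\le\frac12\sqrt{P_y(\omega)}$, and then

$$
P_y(\omega)\le4\,\mathbb E_{y'}\Big(\sqrt{P_y(\omega)}-\sqrt{P_{y'}(\omega)}\Big)^2. \tag{3}
$$

Summing over these $\omega$ and averaging over $y$, we get

$$
\Pr[v\in L_j]\ \le\ 4\,\mathbb E\,h(P_y,P_{y'})^2\ \le\ 16\,\mathbb E\,h(P_y,P_{yy'})^2\ \le\ 16\cdot96\cdot\frac{I_v}{n}.
$$

The second step uses $h(P_y,P_{y'})^2\le2h(P_y,P_{yy'})^2+2h(P_{y'},P_{yy'})^2$ and the symmetry between $y$ and $y'$. The third uses Lemma 2 with $e=(v,y')$, and the fact that $\Pi_j$ is a function of $\Pi$. ∎

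### Proof of Theorem 1(i)

Let $T$ be uniform, and let $T_X,T_Y$ be its restrictions to $X$ and $Y$. Given $(T,R)$, the two teams have independent inputs. By the rectangle property,

$$
\Pr[\Pi_j=\tau\mid T,R]=F_\tau(T_X,R)\,G_\tau(T_Y,R).
$$

Here $F_\tau$ is the probability that the inputs of $A,B$ are consistent with the bits they send in $\tau$, and $G_\tau$ is the same for $C,D$.

For $v\in X$, the factor $G_\tau$ cancels from the conditional law of $T_v$ given $(T_{-v},R,\Pi_j)$. Also, $F_\tau$ does not change when $\tau$ is extended by messages of $C,D$. The same holds with the teams exchanged. This shows:

- **(a)** $L_j\cap X$ is determined by $(T_X,R,\Pi_j)$, and $L_j\cap Y$ by $(T_Y,R,\Pi_j)$.
- **(b)** A phase in which the owners of $v$ are silent does not change whether $v$ is exposed.

Let $V_j$ be the side containing $z_j$, namely $X$ for even $j$ and $Y$ for odd $j$. Define

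$$
U_j=L_j\cap V_j\quad(0\le j<k),\qquad U_k=\{\text{the output}\}.
$$

We have $U_0=\emptyset$, and success means $z_k\in U_k$. So on success there is a $j\in\{1,\dots,k\}$ with $z_{j-1}\notin U_{j-1}$ and $z_j\in U_j$. The owners of $z_{j-1}$ are silent in phase $j$, so (b) gives $z_{j-1}\notin L_j$.

Hence success implies that either $z_0,\dots,z_{k-1}$ contains a repetition, or one of the following events occurs:

$$
\mathcal E_j:\qquad z_0,\dots,z_{j-1}\text{ are distinct},\quad z_{j-1}\notin L_j,\quad z_j\in U_j.
$$

Until the first repetition, each step follows a fresh uniform pointer. So a repetition has probability at most $k^2/n$.

We claim that

$$
\Pr[\mathcal E_j]\le\frac4n\,\mathbb E|U_j|. \tag{4}
$$

For $v\in V_{j-1}$, let $\mathcal A_v$ be the event that $z_0,\dots,z_{j-1}$ are distinct and $z_{j-1}=v$. Condition on $(T_{-v},R,\Pi_j)$. This determines whether $\mathcal A_v$ holds, because the path does not use $T_v$ before it first reaches $v$. It also determines $U_j$: by (a) if $j<k$, and through the transcript if $j=k$.

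On $\mathcal A_v$, the event $\mathcal E_j$ says that $T_v$ takes a value in $U_j$ whose conditional probability is at most $4/n$. Therefore

$$
\Pr[\mathcal E_j\cap\mathcal A_v]\le\frac4n\,\mathbb E\big[\mathbf 1_{\mathcal A_v}|U_j|\big].
$$

The events $\mathcal A_v$ are disjoint and cover $\mathcal E_j$, so summing over $v$ proves (4).

Now use $|U_k|=1$, and Lemma 3 for $j<k$:

$$
\varepsilon\ \le\ \frac{k^2}{n}+\frac4n+\frac{4K}{n^2}\sum_{j=1}^{k-1}\sum_{v\in V_j}I_v. \tag{5}
$$

Each inner sum is at most $c$ by (2). ∎

### Proof of Theorem 1(ii)

Let $T_{x_1}$ be uniform, and fix every other pointer by the rule $x_i\mapsto y_i$, $y_i\mapsto x_i$. Then $z_k$ has the same index as $T_{x_1}$, so the output is a guess for $T_{x_1}$.

By the definition of exposure, the probability that the guess is right and $x_1\notin L_k$ is at most $4/n$. By Lemma 3 and (2), $\Pr[x_1\in L_k]\le Kc/n$. ∎

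This completes the proof of the main theorem.

## 4. Variants and applications

This section is not needed for Theorem 1. It recovers the variants studied in [AGLMM] and the applications in [ACK].

**The layered problem.** Here $V_0,\dots,V_k$ are disjoint sets of size $n$, and $z_0\in V_0$ is fixed. For $j<k$, the rows in $V_j$ point into $V_{j+1}$. They belong to $AB$ for even $j$ and to $CD$ for odd $j$.

The proof of (5) applies unchanged, with $X$ and $Y$ denoting the two teams' rows. Repetitions are now impossible, and the entire double sum is at most $c$. So every $k$-phase protocol satisfies

$$
\varepsilon\le\frac4n+\frac{4Kc}{n^2}. \tag{6}
$$

**One-bit outputs.** Suppose only the parity of the index of $z_k$ is required. Replace the exposure threshold $4/n$ by $\lambda/n$, for a constant $\lambda>1$. The factor $4$ in (3) becomes $(1-\lambda^{-1/2})^{-2}$, and the factor $4$ in (4) becomes $\lambda$.

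Let $U_k$ consist of the elements of $V_k$ with the announced parity. The term $4/n$ in (5) and (6) becomes $\lambda\lceil n/2\rceil/n$, and the last term changes by a constant factor. Taking $\lambda$ close to $1$ gives the same asymptotic bounds from (5) and (6) for any constant success probability above $1/2$.

**Corollary 4.** *Fix any constant success probability.*

1. *On $N$-vertex simple graphs, a $p$-pass streaming algorithm needs $\Omega(N^2/p^3)$ bits to find the lexicographically first maximal independent set. The same holds for the minimum $s$–$t$ cut value, directed or undirected, with integer weights at most $N^{O(p)}$.*
2. *An $r$-round algorithm that minimizes a submodular function on $N$ elements, with integer values at most $N^{O(r)}$, needs $\Omega(N^2/(r^3\log N))$ value queries.*

The bounds in [ACK] have exponent $5$ in place of $3$. The streaming bound $\widetilde\Omega(N^2/p^3)$ is due to [AGLMM]. The reductions below are variants of those in [ACK].

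*Proof.* Take a layered instance with $k=2p$, and discard $V_0\setminus\{z_0\}$. We build graphs on $O(kn)$ vertices in which each edge is either fixed or inserted by a single player, and whose solution determines $z_k$.

Stream the edges in the player order $C,D,A,B$, giving the fixed edges to $B$. Passing the memory state along turns an algorithm with space $\sigma$ into a $k$-phase protocol of cost $4p\sigma$. By (6), $\sigma=\Omega(n^2/p)$. Taking $n=\Theta(N/p)$ and padding with isolated vertices gives the stated bound. (The bound is trivial when $N/p=O(1)$.)

*Independent set.* Make two copies $u^1,u^2$ of each element $u$, and order the vertices by layer. If bit $i$ of cell $(u,v)$ is $0$, its holder joins $u^i$ to both copies of $v$.

The greedy algorithm takes both copies of $z_0$. Suppose it takes exactly the copies of $z_{j-1}$ from layer $j-1$. Then a copy of $v\in V_j$ is unblocked exactly when cell $(z_{j-1},v)$ is $11$. So it takes exactly the copies of $z_j$ from layer $j$.

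*Directed cut.* Let $s=z_0$, add a sink $t$, and put $m=5n$ and $w_j=m^{k+1-j}$. For each cell $(u,v)$ with $v\in V_j$, each player holding a $1$ inserts an arc $u\to v$ of weight $2w_j$. For $j\ge1$, each $v\in V_j$ has an arc to $t$ of weight $3w_j$. When $j=k$, add to this weight the index of $v$, numbered from $0$ to $n-1$.

Consider a minimum cut whose source side meets $V_{j-1}$ in exactly $z_{j-1}$, and let $v\in V_j$. If $v$ is on the sink side, its arcs contribute $4w_j$ when $v=z_j$, and at most $2w_j$ otherwise. If $v$ is on the source side, they contribute at least $3w_j$ and less than $4w_j$, because $4nw_{j+1}<w_j$ for $j<k$, and $n<w_k$.

So the source side meets $V_j$ in exactly $z_j$. By induction it equals $\{z_0,\dots,z_k\}$, and the cut value modulo $m$ is the index of $z_k$.

*Undirected cut.* Replace each arc $u\to v$ by the three edges $uv$, $sv$, $ut$ of the same weight. An $s$–$t$ cut contains all three if it cuts the arc, and exactly one otherwise. Its new value is therefore twice its old value plus the total arc weight. That total is independent of the input modulo $2m$, so the minimum still determines $z_k$.

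*Parallel edges.* In either cut construction, each player puts their edges on a private copy of the vertex set, and the fixed edges stay on the original. Merge parallel edges within each of these five sets. Tie each copied vertex to its original by a fixed edge (or two opposite arcs) heavier than the largest possible total weight of the construction. No minimum cut separates a copy from its original, so the value is unchanged.

*Submodular minimization.* Take $k=2r$, and let $f(Z)$ be the value of the directed cut with source side $Z\cup\{s\}$, for $Z\subseteq V_1\cup\dots\cup V_k$. Cut functions are submodular. The players answer a round of queries in two phases by announcing their own contributions, using $O(k\log n)$ bits per query. By (6), the number of queries is $\Omega(n^2/(k\log n))=\Omega(N^2/(r^3\log N))$. ∎

## References

[ACK] S. Assadi, Y. Chen, S. Khanna. Polynomial pass lower bounds for graph streaming algorithms. STOC 2019. arXiv:1904.04720.

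[AGLMM] S. Assadi, P. Ghosh, B. Loff, P. Mittal, S. Mukhopadhyay. Polynomial pass semi-streaming lower bounds for k-cores and degeneracy. CCC 2024. arXiv:2405.14835.

[AR] S. Assadi, R. Raz. Near-quadratic lower bounds for two-pass graph streaming algorithms. FOCS 2020. arXiv:2009.01161.

[BJKS] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. FOCS 2002.

[JKS] T. S. Jayram, R. Kumar, D. Sivakumar. Two applications of information complexity. STOC 2003.

[MYZ] X. Mao, G. Yang, J. Zhang. Gadgetless lifting beats round elimination: improved lower bounds for pointer chasing. ITCS 2025. arXiv:2411.10996.

[V] E. Viola. Communication complexity of pointer chasing via the fixed-set lemma. arXiv:2507.08919, 2025.

[Y] A. Yehudayoff. Pointer chasing via triangular discrimination. *Combinatorics, Probability and Computing* 29(4):485–494, 2020.
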